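\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Symmetric functions and norm varieties]{Symmetric functions and $\A^1$-connectedness of norm varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

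\begin{abstract}
We give a short proof of the theorem of Balwe, Hogadi and Sawant that the standard norm varieties over a field of characteristic $0$ are geometrically $\A^1$-connected. We show that they are in fact geometrically rational, by writing down independent generators of the function field at each step of their construction. The verification needs only the Vandermonde determinant and the bound $m!$ on the degree of a splitting field.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

How close to being rational are the splitting varieties that enter the proof of the Bloch--Kato conjecture \cite{Voevodsky}? Given a prime $\ell$ and a sequence $\alpha=(a_1,\dots,a_n)$ of units in a field $k$ of characteristic $0$, a construction of Rost and Voevodsky \cite{Rost,SJ} produces a smooth projective variety $X_\alpha$, the \emph{standard norm variety}. It has no $k$-point when the symbol of $\alpha$ in ${\rm K}^{\rm M}_n(k)/\ell$ is nonzero, so the question is asked over an algebraic closure $\kbar$. For smooth proper varieties over $\kbar$ there are implications
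\[
\begin{split}
\text{rational}\ \Rightarrow\ \text{stably rational}\ &\Rightarrow\ \text{retract rational}\\
&\Rightarrow\ \text{$\A^1$-connected}\ \Rightarrow\ \text{rationally connected};
\end{split}
\]
see \cite[Theorems 2.3.6 and 2.4.3]{AM} for the last two.

Asok \cite[Proposition 2.6 and Remark 2.9]{Asok} proved that $(X_\alpha)_{\kbar}$ is rationally connected, and Balwe, Hogadi and Sawant \cite[Theorem 1]{BHS} proved that it is $\A^1$-connected. Schreieder \cite{Schreieder} then showed that it is retract rational, which gives the simplest earlier proof of their theorem known to us. For $\ell=2$ or $n\leq 3$, rationality follows from Nguyen's birational descriptions of $X_\alpha$ by quadrics, Severi--Brauer varieties and reduced norm equations \cite{Nguyen}. We show that the strongest property in the list always holds, and that aiming for it shortens the proof (see Theorem \ref{theorem norm varieties}).

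\begin{introtheorem}
\label{intro norm varieties}
For every field $k$ of characteristic $0$, every prime $\ell$ and every sequence $\alpha=(a_1,\dots,a_n)$ in $k^\times$ with $n\geq 2$, the variety $(X_\alpha)_{\kbar}$ is rational. In particular, it is $\A^1$-connected.
\end{introtheorem}

In the closing remark of \cite{Schreieder}, the norm varieties with $\ell\geq5$ were put forward as candidates for varieties over $\kbar$ that are retract rational but not stably rational. Theorem \ref{intro norm varieties} rules them out.

The variety $X_\alpha$ is built from $X=X_{(a_1,\dots,a_{n-1})}$. A general point of it is an unordered collection of $\ell$ pairs
\[
\{(x_1,t_1),\dots,(x_\ell,t_\ell)\},\qquad x_i\in X,\quad t_i\in\A^1,\quad t_1\cdots t_\ell=a_n .
\]
The proofs in \cite{BHS} and \cite{Schreieder} both forget the $t_i$. This fibers $X_\alpha$ birationally over $\Sym^\ell X$, with a torsor under a norm one torus as generic fiber. Each proof then needs three results: one saying that the property in question passes to symmetric powers, Endo's theorem that the torus is retract rational \cite[Theorem 4.1]{Endo}, and one combining the base with the fiber. For $\ell\geq5$ the torus is not stably rational, again by \cite[Theorem 4.1]{Endo}, so this method stops short of rationality.

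We forget the $x_i$ instead. The unordered collection of the $t_i$ is a monic polynomial with prescribed constant term, and such polynomials form an affine space. If $X$ is rational, we may replace it by an affine space, and the generic fiber is then a vector space. The three results above are thus replaced by the following one, whose proof takes a few lines (see Theorem \ref{theorem invariants}).

\begin{introtheorem}
\label{intro invariants}
Let $X$ be a rational variety over any field $k$, let $a\in k^\times$ and $m\geq2$, and let $T_a\subset\A^m$ be the hypersurface $t_1\cdots t_m=a$. For the diagonal permutation action of $S_m$, the field $k(X^m\times T_a)^{S_m}$ is purely transcendental over $k$.
\end{introtheorem}

The technique behind Theorem \ref{intro invariants} is classical. It is an explicit case of the no-name lemma \cite[Section 3]{CTS}, and it is a standard way to see that symmetric powers of rational varieties are rational (for this result, see Mattuck \cite{Mattuck} and \cite[Chapter 4, Theorem 2.8]{GKZ}). What we add is the observation that it applies to the norm variety itself: if the $t_i$ are used to tell the $\ell$ pairs apart, then the norm equation merely fixes one of the classical generators.

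Section \ref{section connectedness} treats the known fact that smooth proper rational varieties are $\A^1$-connected, and may be skipped by a reader willing to quote it. Theorem \ref{intro invariants} is proved in Section \ref{section symmetric}, and Theorem \ref{intro norm varieties} in Section \ref{section norm varieties}. Beyond textbook material, the only result used without proof is Morel's Lemma \ref{lemma Morel}, on which the earlier proofs also rest. Weak factorization is not used, and resolution of singularities enters only in the definition of $X_\alpha$.

\subsection*{Conventions and notation}
Varieties are integral, separated and of finite type over a field. A $k$-variety $X$ is \emph{rational} if $k(X)$ is purely transcendental over $k$. It is \emph{$\A^1$-connected} if the Nisnevich sheaf $\pi_0^{\A^1}(X)$ of \cite{MV} is a point. We write $X_F$ for the base change of $X$ to an extension $F$ of $k$ and, if $X$ is geometrically integral, $F(X)$ for the function field of $X_F$.

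\section{\texorpdfstring{$\A^1$}{A1}-connectedness of rational varieties}
\label{section connectedness}

We take the following statement from $\A^1$-homotopy theory.

\begin{lemma}[{\cite[Lemma 6.1.3]{Morel}, \cite[Proposition 2.2.7]{AM}}]
\label{lemma Morel}
Let $X$ be a smooth variety over a field $k$ of characteristic $0$. Suppose that for every finitely generated extension $F/k$ the set $X(F)$ is nonempty, and that any two of its elements are the values at $0$ and $1$ of an $F$-morphism $\A^1_F\to X_F$. Then $X$ is $\A^1$-connected.
\end{lemma}

The next proposition is contained in \cite[Corollary 2.3.7]{AM}. We include a direct proof by the usual weak approximation argument; for related results, see \cite[Section 3.1]{BHS} and \cite{BR}.

\begin{proposition}
\label{prop rational}
A smooth proper rational variety $X$ over a field $k$ of characteristic $0$ is $\A^1$-connected.
\end{proposition}

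\begin{proof}
Identify a dense open subset $V\subset X$ with an open subset of $\A^d$. As $k$ is infinite, $V(k)\neq\emptyset$. Let $F/k$ be a field extension and let $x_0,x_1\in X(F)$. For $c\in\{0,1\}$ put $K_c=F((s-c))$, and let $\Omega_c\subset X(K_c)$ be the set of $F[[s-c]]$-points that reduce to $x_c$. This set is open for the valuation topology: in an affine chart of $X_F$ with origin $x_c$, it consists of the points whose coordinates all have positive valuation.

We check that $\Omega_c$ meets $V(K_c)$. Choose a nonzero $g\in\cO_{X_F,x_c}$ in the ideal of $X_F\setminus V_F$. By smoothness, the completion of this local ring is $F[[z_1,\dots,z_d]]$. Choose $\lambda\in F^d$ at which the lowest nonzero homogeneous part of $g$ does not vanish. The substitution $z_j=\lambda_j(s-c)$ defines a point of $\Omega_c$ at which $g\neq0$, and this point lies in $V(K_c)$.

Thus $\Omega_c\cap V(K_c)$ is a nonempty open subset of $K_c^d$. By the approximation theorem for valuations, $F(s)$ is dense in $K_0\times K_1$, so some $h\in F(s)^d$ lies in both of these open sets. Since $X$ is proper, the point $h\in V(F(s))$ extends to a morphism $\A^1_F\to X_F$, and $h(c)=x_c$ because $h\in\Omega_c$. Now apply Lemma \ref{lemma Morel}.
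\end{proof}

\section{Symmetric functions with a prescribed product}
\label{section symmetric}

In this section $k$ is an arbitrary field.

\begin{notation}
\label{notation invariants}
Fix $m\geq2$ and $a\in k^\times$, and let $T_a\subset\A^m$ be given by $t_1\cdots t_m=a$. The first $m-1$ coordinates identify $T_a$ with $(\A^1\setminus\{0\})^{m-1}$. Let $X$ be a rational variety of dimension $d$, with $k(X)=k(u_1,\dots,u_d)$, and let $u_{ij}$ be the pullback of $u_j$ along the $i$-th projection $X^m\to X$. The field
\[
L=k(X^m\times T_a)
\]
is generated by the $t_i$ and the $u_{ij}$, and has transcendence degree $m-1+md$ over $k$. The group $S_m$ acts on it by $\sigma(t_i)=t_{\sigma(i)}$ and $\sigma(u_{ij})=u_{\sigma(i)j}$.
\end{notation}

\begin{theorem}
\label{theorem invariants}
Let $e_1,\dots,e_{m-1}$ be the first $m-1$ elementary symmetric functions of $t_1,\dots,t_m$, and put
\begin{equation}
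\label{equation moments}
p_{rj}=\sum_{i=1}^m t_i^{\,r}\,u_{ij}\qquad(0\leq r\leq m-1,\quad 1\leq j\leq d).
\end{equation}
These $m-1+md$ elements are algebraically independent over $k$ and generate $L^{S_m}$.
\end{theorem}

\begin{proof}
Let $K\subset L^{S_m}$ be the field that they generate over $k$. The elements $t_1,\dots,t_m$ of $L$ are pairwise distinct, because $t_1,\dots,t_{m-1}$ are independent variables and $t_m=a/(t_1\cdots t_{m-1})$. In particular $S_m$ acts faithfully, so $[L:L^{S_m}]=m!$.

For fixed $j$, the equations \eqref{equation moments} form a linear system in $u_{1j},\dots,u_{mj}$ whose matrix is the invertible Vandermonde matrix $(t_i^{\,r})$. Hence every $u_{ij}$ lies in $K(t_1,\dots,t_m)$, and $L=K(t_1,\dots,t_m)$. So $L$ is a splitting field over $K$ of
\[
\prod_{i=1}^m(z-t_i)=z^m-e_1z^{m-1}+\dots+(-1)^{m-1}e_{m-1}z+(-1)^m a\ \in K[z].
\]
Therefore $[L:K]\leq m!$, which forces $K=L^{S_m}$. The generators of $K$ are algebraically independent because their number equals its transcendence degree.
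\end{proof}

\section{Rationality and \texorpdfstring{$\A^1$}{A1}-connectedness of norm varieties}
\label{section norm varieties}

Let $k$ be a field of characteristic $0$ and $\ell$ a prime. We first recall the construction of \cite[\S2]{SJ}, in the form used in \cite[Section 4]{BHS}.

Let $X$ be a smooth, projective, geometrically integral $k$-variety of positive dimension. The group $S_\ell$ acts freely on the open set $C\subset X^\ell$ of tuples with pairwise distinct entries. Put $U=C/S_\ell\subset\Sym^\ell X$. Over $U$, the addition map $X\times\Sym^{\ell-1}X\to\Sym^\ell X$ restricts to a finite \'etale cover $\pi\colon U'\to U$ of degree $\ell$. Let $\mathbb V(\cE)$ be the vector bundle on $U$ whose sheaf of sections is the algebra $\cE=\pi_*\cO_{U'}$. The norm of this algebra is a regular function $N$ on $\mathbb V(\cE)$. For $a\in k^\times$, set
\[
Y(X,a)=\{N=a\}\subset\mathbb V(\cE).
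\]
The following lemma makes precise the description by unordered pairs given in the introduction. We use $T_a$ with $m=\ell$.

\begin{lemma}
\label{lemma quotient}
The scheme $Y=Y(X,a)$ is smooth and geometrically integral. For every field extension $F/k$ we have
\[
F(Y)=F(X^\ell\times T_a)^{S_\ell},
\]
where $S_\ell$ acts diagonally.
\end{lemma}

\begin{proof}
We pull everything back along the $S_\ell$-torsor $C\to U$. The cover $C\times_UU'\to C$ parametrizes a tuple $(x_1,\dots,x_\ell)$ together with one of its entries $x$. It is the disjoint union of the $\ell$ sections $x=x_i$, and $S_\ell$ permutes these as it permutes the $x_i$. The pullback of $\cE$ is therefore the product algebra $\cO_C^{\,\ell}$, whose $i$-th coordinate $t_i$ is evaluation on the $i$-th section. The norm of this algebra is $t_1\cdots t_\ell$. Hence
\[
C\times_UY\cong C\times T_a,
\]
with $S_\ell$ permuting the $x_i$ and the $t_i$ simultaneously. So $C\times T_a\to Y$ is an $S_\ell$-torsor, and it remains one over $F$. All the assertions follow, because $C\times T_a$ is a dense open subset of the smooth, geometrically integral variety $X^\ell\times T_a$.
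\end{proof}

\begin{definition}
\label{definition norm variety}
Let $\alpha=(a_1,\dots,a_n)$ be a sequence in $k^\times$ with $n\geq2$. For $n=2$, the \emph{standard norm variety} $X_\alpha$ is the Severi--Brauer variety of the cyclic algebra $(a_1,a_2)$ of degree $\ell$. For $n>2$, it is any smooth projective compactification of $Y(X_{(a_1,\dots,a_{n-1})},a_n)$.
\end{definition}

The cyclic algebra is defined by means of a primitive $\ell$-th root of unity. If $k$ has none, we adjoin one, which does not change $\kbar$. All that we use about the first step is that $X_{(a_1,a_2)}$ becomes $\P^{\ell-1}$ over $\kbar$.

\begin{theorem}
\label{theorem norm varieties}
For every $\alpha$ as in Definition \ref{definition norm variety}, the variety $(X_\alpha)_{\kbar}$ is rational and $\A^1$-connected.
\end{theorem}

\begin{proof}
We prove rationality by induction on $n$. For $n=2$ we have $(X_\alpha)_{\kbar}\cong\P^{\ell-1}$. Let $n>2$, put $X=X_{(a_1,\dots,a_{n-1})}$, and suppose that $X_{\kbar}$ is rational. By Lemma \ref{lemma quotient},
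\[
\kbar(X_\alpha)=\kbar(X^\ell\times T_{a_n})^{S_\ell},
\]
and this field is purely transcendental over $\kbar$ by Theorem \ref{theorem invariants}. This completes the induction. Being smooth, proper and rational, $(X_\alpha)_{\kbar}$ is $\A^1$-connected by Proposition \ref{prop rational}.
\end{proof}

\begin{remark}
The algebraic closure is needed only to start the induction. The same proof shows that $X_\alpha$ is rational and $\A^1$-connected over every field that splits the algebra $(a_1,a_2)$. If $k$ contains the $\ell$-th roots of unity, one such field is $k(\sqrt[\ell]{a_1})$.
\end{remark}

\begin{remark}
The case $X=\P^{\ell-1}$, which occurs for $n=3$ (compare \cite{Nguyen}), illustrates the two fibrations of the introduction. A general geometric point of $Y(X,a)$ consists of $\ell$ independent lines and an eigenvalue for each, so it is a matrix of determinant $a$. The map used in \cite{BHS} and \cite{Schreieder} sends this matrix to its set of eigenlines. The map used here sends it to its characteristic polynomial.
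\end{remark}

\end{document}
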